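# Arbitrary-genus dark soliton gases: uniform asymptotics with optimal error across all transition regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola, Wang, Yan and Zhu found the long-time behaviour of the genus-$N$ dark soliton gas of the defocusing nonlinear Schrödinger equation, for an analytic spectral density, on every ray $x/t=\mathrm{const}$ except $2N$ critical ones. We prove asymptotics that are uniform in the half-plane $t\ge0$, with error $O((t+|x|)^{-1})$. The finite-gap formula needs two explicit corrections. Where a band stops growing, its edge and the phases are shifted by amounts given by the Hastings–McLeod solution of Painlevé II. Where a band is born, its density is multiplied by a ratio of Stirling type. Both corrections are necessary, and the order of the error is attained. The theorem holds for densities of class $C^{1,\gamma}$ with any $\gamma>0$, and fails for a generic density of class $C^1$.

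## 1. Introduction

This paper concerns the dark soliton gas solutions of the defocusing nonlinear Schrödinger equation
$$iq_t+q_{xx}-2(|q|^2-1)q=0. \tag{1.1}$$
They are limits of multi-soliton solutions whose eigenvalues fill $N$ arcs of the unit circle.

Rigorous asymptotics for soliton gases began with the work of Girotti, Grava, Jenkins and McLaughlin on KdV [2]. The dark gas was constructed by Bertola, Wang, Yan and Zhu [1]. For an analytic density they obtained finite-gap asymptotics at $t=0$, and on each fixed ray $\xi=x/t$ other than $2N$ critical rays $\xi_1>\dots>\xi_{2N}$. They left the transitions open, suggesting that Painlevé II should appear. The two-density extension in [3] also excludes the critical rays. For KdV and mKdV gases, the numerical method of [4] loses uniform accuracy near the corresponding rays.

The relevant local problems are known. Laguerre polynomials describe a band born at a hard edge of a matrix model [5], and the leading solitons of a dispersive shock [6, 7, 8]. Painlevé II describes the collision of a soft and a hard edge [9]. The closest result for soliton gases is [10], on a genus-one Ablowitz–Ladik gas with analytic density. It treats layers of fixed Laguerre degree, and a Painlevé window $|\xi-\xi_{\rm crit}|<Ct^{-2/3}$ with error $O(t^{-1/3})$. It also refers to a computation of subleading terms for the mKdV gas.

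Here we cover all of space-time for $t\geq 0$, in every genus, with no loss in the error. For non-analytic densities we adapt the $\bar\partial$ method of McLaughlin and Miller [11]; see also [12].

**Description of results.** Fix $1>b_1>a_1>\dots>b_N>a_N>-1$ and a positive function $r$ on $\mathcal K=\bigcup_j[a_j,b_j]$. In the notation of [1], $b_j=\operatorname{Re}\eta_{2j-1}$ and $a_j=\operatorname{Re}\eta_{2j}$. Put
$$\phi_0(k)=\sqrt{1-k^2}\,(x-2tk),\qquad w=re^{-2\phi_0}1_{\mathcal K}.$$
The gas $q(x,t)$ is defined by the Riemann–Hilbert problem (RHP) 2.1. Throughout, $t\ge0$, $T=t+|x|$ and $\xi=x/t\in[-\infty,\infty]$.

For $1\le\ell\le N$ and $-1<\alpha<b_\ell$, the *bands* are $S_j=[a_j,b_j]$ for $j<\ell$ and $S_\ell=[\alpha,b_\ell]$. Their union is $S$. For $\ell=0$ we take $S=\emptyset$. The *gaps* $G_j=(g_j^-,g_j^+)$, $0\le j\le\ell$, are the components of $(-1,1)\setminus S$, numbered from right to left. Let $\Sigma=\mathbb R\setminus\bigcup_j G_j$ and
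$$R(k)=\prod_{j=0}^\ell\sqrt{(k-g_j^-)(k-g_j^+)}\sim k^{\ell+1},$$
with cuts on the gaps.

A real polynomial whose integral against $1/R_+$ vanishes on a gap has a zero in that gap. Hence there are unique real polynomials $R\omega_0,\dots,R\omega_\ell$ of degree at most $\ell$, and $P_1,P_2$, such that for $0\le n\le\ell$
$$\int_{G_n}\omega_{j,+}\,dk=i\delta_{nj},\qquad \int_{G_n}\frac{P_{1,2}}{R_+}\,dk=0,\qquad \frac{P_1}R=1+O(k^{-2}),\quad\frac{P_2}R=4k+O(k^{-2}). \tag{1.2}$$
The absence of $k^{-1}$ terms follows from the gap conditions. Write $\boldsymbol\omega=(\omega_0,\dots,\omega_\ell)$.

Let $\varpi_1,\dots,\varpi_\ell$ be the holomorphic differentials on the surface of $R$ with $2\int_{G_n}\varpi_{j,+}=\delta_{nj}$ for $n\ge1$. Let $\mathbf J(k)=\int_1^k\boldsymbol\varpi$ and $\mathbf J_\infty=\mathbf J(\infty)$. Let $\Theta$ be the Riemann theta function with period matrix $\big(2\sum_{i\le n}\int_{S_i}\varpi_j\big)_{nj}$. For $\boldsymbol\vartheta\in\mathbb R^{\ell+1}$ define
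$$\mathcal Q(\alpha;\boldsymbol\vartheta)=\frac{2-|S|}{2}\,e^{-i\vartheta_0}\,\frac{\Theta(2\mathbf J_\infty-\hat{\boldsymbol\vartheta})\,\Theta(0)}{\Theta(2\mathbf J_\infty)\,\Theta(\hat{\boldsymbol\vartheta})},\qquad \hat\vartheta_j=\frac{\vartheta_j-\vartheta_0}{2\pi}\quad(1\le j\le\ell). \tag{1.3}$$

The Whitham velocity $\Xi_\ell(\alpha)=P_2(\alpha)/P_1(\alpha)$ is increasing. The numbers $\xi_{2\ell}=\Xi_\ell(a_\ell)$ and $\xi_{2\ell-1}=\Xi_\ell(b_\ell-0)$ satisfy $2b_1=\xi_1>\dots>\xi_{2N}$ (Proposition 3.1). With $\xi_{2N+1}=-\infty$, the value of $\xi$ selects $\ell$ and $\alpha$ as follows.

- *Planar region*, $\xi\ge\xi_1$: $\ell=0$.
- *Modulated region*, $\xi_{2\ell}\le\xi<\xi_{2\ell-1}$: $\alpha=\Xi_\ell^{-1}(\xi)$.
- *Unmodulated region*, $\xi_{2\ell+1}\le\xi<\xi_{2\ell}$: $\alpha=a_\ell$.

In these terms the leading term of [1, Theorems 1.1 and 1.2] is
$$q_W=\mathcal Q\big(\alpha;\boldsymbol\Omega+\boldsymbol\Delta(\alpha)\big),\qquad \boldsymbol\Omega=-2\int_S\phi_0\,\boldsymbol\omega\,dk,\qquad\boldsymbol\Delta(\alpha)=\int_S\log r\;\boldsymbol\omega\,dk. \tag{1.4}$$
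In the planar region $q_W=1$.

**Long-time behaviour.** Let $u$ be the Hastings–McLeod solution: $u''=su+2u^3$ and $u\sim\operatorname{Ai}$ at $+\infty$. With $s_\pm=\max(\pm s,0)$, put
$$h(s)=\int_s^\infty u^2-\frac{s_-^2}4,\qquad\beta(s)=2u(s)^2-s_-,\qquad \Lambda(\nu)=\frac{(\lfloor\nu\rfloor!)^2\,e^{2\nu}}{2\pi\,\nu^{2\lfloor\nu\rfloor+1}}. \tag{1.5}$$
On the surface with $\alpha=a_\ell$, define the constants
$$m=\lim_{k\downarrow a_\ell}\frac{P_2(k)-\xi_{2\ell}P_1(k)}{R(k)\sqrt{k-a_\ell}}>0,\qquad \mathbf v=\lim_{k\downarrow a_\ell}\sqrt{k-a_\ell}\;\boldsymbol\omega(k).$$

**Theorem 1.1.** *Let $0<\gamma\le1$, and let $\log r\in C^{1,\gamma}(\mathcal K)$ be extended to a compactly supported function in $C^{1,\gamma}(\mathbb R)$. For every sufficiently small $\varepsilon>0$ the following estimates hold uniformly as $T\to\infty$.*

*(1) If $|\xi-\xi_{2\ell}|<\varepsilon$, put*
$$s=(mt)^{2/3}\,\frac{\xi-\xi_{2\ell}}{\Xi_\ell'(a_\ell)},\qquad\tilde\alpha=\alpha+\frac{\beta(s)}{(mt)^{2/3}}.$$
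*Then, with $\boldsymbol\Omega$ still computed from $\alpha$,*
$$q(x,t)=\mathcal Q\Big(\tilde\alpha;\ \boldsymbol\Omega+\boldsymbol\Delta(\tilde\alpha)-\frac{2\pi h(s)}{(mt)^{1/3}}\,\mathbf v\Big)+O(T^{-1}). \tag{1.6}$$

*(2) If $\xi_{2\ell-1}-\varepsilon<\xi<\xi_{2\ell-1}$, put $\nu=(\Omega_{\ell-1}-\Omega_\ell)/2\pi>0$. Then*
$$q(x,t)=\mathcal Q\Big(\alpha;\ \boldsymbol\Omega+\boldsymbol\Delta(\alpha)+\log\Lambda(\nu)\int_\alpha^{b_\ell}\boldsymbol\omega\,dk\Big)+O(T^{-1}). \tag{1.7}$$

*(3) For all other $\xi\in[-\infty,\infty]$, $q=q_W+O(T^{-1})$.*

*The constants are uniform for $\log r$ in bounded subsets of $C^{1,\gamma}$.*

The next theorem shows that the error, the corrections and the hypothesis are all sharp.

**Theorem 1.2.** *In (1) and (2), let $r$ be as in Theorem 1.1.*

*(1) On the ray $\xi=\xi_1$, with $\eta_1=b_1+i\sqrt{1-b_1^2}$,*
$$\lim_{t\to\infty}t\,(q-q_W)=\frac{(\eta_1^2-1)\,r(b_1)}{16\pi(1-b_1^2)^{3/2}}\ne0.$$

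*(2) On each ray $\xi=\xi_{2\ell}$ we have $|q-q_W|\asymp t^{-1/3}$ for large $t$. Moreover $\liminf_{t\to\infty}\sup_x|q-q_W|>0$.*

*(3) Fix $\xi\in(\xi_{2\ell},\xi_{2\ell-1})$. For a dense $G_\delta$ set of positive $r\in C^1(\mathcal K)$, we have $\limsup_{t\to\infty}t|q-q_W|=\infty$ on this ray.*

**Remark 1.3.** In Theorem 1.1, $|s|$ ranges up to order $t^{2/3}$ and $\nu$ up to order $t$, so no intermediate scale is omitted. For bounded $s$,
$$\tilde\alpha=a_\ell+(mt)^{-2/3}\big(s+2u(s)^2\big)+O(t^{-4/3}).$$
Thus Painlevé II replaces the corner $s_+$ of the Whitham solution by the smooth function $s+2u^2$. As in [1], the bands are kept away from $\pm1$.

Three ingredients give the uniformity: a bound on the finite-gap model that survives the collapse of a band (Lemma 3.2), the absorption of every mismatch larger than $T^{-1}$ into the finite-gap parameters, and a local estimate (L4) that is stable under changes of scale.

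Section 2 sets up the RHP. Sections 3 and 4 prove Theorems 1.1 and 1.2. Appendix A treats the Whitham equation, and Appendix B contains the error estimate.

We write $\sigma_j$ for the Pauli matrices, $E_{ij}$ for the matrix units, and $\mathcal M[\Psi]=\Psi\sigma_3\Psi^{-1}$. In definitions, a sign $\pm$ refers to the half-plane $\pm\operatorname{Im}k>0$.

## 2. The dark soliton gas and its RHP in the $k$-plane

The following is the soliton gas problem of [1].

**Riemann–Hilbert Problem 2.1.** Find a $2\times2$ matrix $M(z)$ with these properties.

1. $M$ is analytic away from $0$ and the arcs $\{e^{\pm i\psi}:0<\psi<\pi,\ \cos\psi\in\mathcal K\}$, with at most logarithmic singularities at their ends.
2. $M=I+O(z^{-1})$ at $\infty$, and $M=\sigma_1/z+O(1)$ at $0$.
3. $M(z)=\sigma_1\overline{M(\bar z)}\sigma_1=z^{-1}M(z^{-1})\sigma_1$.
4. $M_+=M_-(I-iwE_{21})$ on the upper arcs, oriented counterclockwise, where $w=w(\cos\psi)$.

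The gas is $q=\lim_{z\to\infty}zM_{21}(z)$. The second row satisfies
$$M_{21}(z)=\frac1z-\frac1{2\pi}\int\frac{wM_{22}(z')}{z'-z}\,dz',\qquad M_{22}(z)=z^{-1}M_{21}(z^{-1}).$$
So $\mu(\psi)=e^{i\psi/2}M_{22}(e^{i\psi})$ obeys
$$(1+K)\mu=e^{i\psi/2},\qquad q=1+\frac i{2\pi}\int e^{i\psi/2}\mu\,w\,d\psi, \tag{2.1}$$
where $K$ acts on $L^2(w\,d\psi)$ with kernel $\big(4\pi\sin\frac{\psi+\psi'}2\big)^{-1}$. Up to a positive factor in each variable, this is the Cauchy kernel $(\tan\frac\psi2+\tan\frac{\psi'}2)^{-1}$. Hence $K\ge0$ and (2.1) is uniquely solvable. The formulas above and the symmetries then give the unique solution $M$ for every positive Hölder $r$.

Let $z=k+\sqrt{k^2-1}$ with $|z|>1$, and $F(k)=(1-z^{-2})^{-1/2}M(z)$. The second symmetry gives
$$F_+=F_-\begin{pmatrix}w&-i\\-i&0\end{pmatrix}\ \text{ on }(-1,1),\qquad F(\infty)=I,\qquad q=\lim_{k\to\infty}2kF_{21}.$$
Also $F=O(|k\mp1|^{-1/4})$ at $\pm1$, and $\det F=1$.

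Continue $\phi_0$ analytically from $(-1,1)$ to both half-planes, and set
$$Z=FD_\pm e^{-\phi_0\sigma_3},\qquad D_+=e^{i\pi/4}\begin{pmatrix}0&1\\i&0\end{pmatrix},\quad D_-=e^{i\pi/4}\begin{pmatrix}1&0\\0&-i\end{pmatrix}.$$
Then
$$Z_+=Z_-(I+r1_{\mathcal K}E_{12})\ \text{ on }(-1,1),\qquad Z_+=Z_-\,i\sigma_2\ \text{ on }\mathbb R\setminus[-1,1]. \tag{2.2}$$
On $\mathcal K$ we have $\mu^2w\,|d\psi|=-2rZ_{21}^2\,|dk|$.

## 3. Long-time asymptotic behaviour

### 3.1 The $g$-function

Let $P=xP_1-tP_2$. In the upper half-plane define $\phi$ by $\phi'=-iP/R$ and $\phi-\phi_0=O(k^{-1})$. Extend it by $\phi(\bar k)=\overline{\phi(k)}$.

By (1.2), $\operatorname{Re}\phi=0$ on $\Sigma$, and $\operatorname{Im}\phi_+$ is constant on each gap. The real part of the identity $\int_{\mathbb R}(\phi-\phi_0)_+\omega_{j,+}\,dk=0$ determines these constants. Thus
$$\phi_++\phi_-=0\ \text{ on }\Sigma,\qquad\phi_+-\phi_-=i\Omega_j\ \text{ on }G_j. \tag{3.1}$$

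The next proposition is essentially the $g$-function analysis of [1], with the endpoint information that uniformity requires. It is proved in Appendix A.

**Proposition 3.1.** *We have $\Xi_\ell'>0$ and $2b_1=\xi_1>\dots>\xi_{2N}$. Moreover:*

*(1) $-P/R>0$ in the interior of $S$. The polynomial $P$ does not vanish at the endpoints of $S$, except for a simple zero at $\alpha$ in the modulated regions.*

*(2) In a modulated region, $\operatorname{Re}\phi>0$ on $G_\ell$. In a planar or unmodulated region with $\ell<N$,*
$$\operatorname{Re}\phi(k)\ge c(x-\xi_{2\ell+1}t)+ct(b_{\ell+1}-k)\quad\text{on }\mathcal K\setminus S.$$

*(3) As $\xi\uparrow\xi_{2\ell-1}$, the zeros of $P$ other than $\alpha$ stay away from $S$. Away from $b_\ell$ and the branch points, $\phi'/t$ and $\operatorname{Re}\phi/t$ converge locally uniformly to their values at $\xi=\xi_{2\ell-1}$.*

By (3.1) and part (1), $\nu=\frac1\pi\int_{S_\ell}|\phi'|\,dk$.

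### 3.2 The model problem and the Szegő function

Let $F^0$ be analytic off the closed gaps, with $F^0(\infty)=I$, at most fourth-root singularities, and
$$F^0_+=F^0_-\begin{pmatrix}0&-ie^{i\vartheta_j}\\-ie^{-i\vartheta_j}&0\end{pmatrix}\quad\text{on }G_j.$$
For real $\boldsymbol\vartheta$ this problem has a unique solution, given by the classical formula [13, 1]
$$F^0=\frac{e^{i\vartheta_0\sigma_3/2}}{2\mathcal T(0)}\begin{pmatrix}(\mathfrak h+\mathfrak h^{-1})\mathcal T(\mathbf J-\mathbf J_\infty)&(\mathfrak h-\mathfrak h^{-1})\mathcal T(-\mathbf J-\mathbf J_\infty)\\(\mathfrak h-\mathfrak h^{-1})\mathcal T(\mathbf J+\mathbf J_\infty)&(\mathfrak h+\mathfrak h^{-1})\mathcal T(\mathbf J_\infty-\mathbf J)\end{pmatrix}e^{-i\vartheta_0\sigma_3/2}.$$
Here $\mathfrak h=\prod_j\big(\frac{k-g_j^-}{k-g_j^+}\big)^{1/4}$ and $\mathcal T(\cdot)=\Theta(\cdot-\hat{\boldsymbol\vartheta})/\Theta(\cdot)$. Thus $\lim 2kF^0_{21}=\mathcal Q(\alpha;\boldsymbol\vartheta)$. This is a smooth function of $(\alpha,\boldsymbol\vartheta)$, $2\pi$-periodic in each $\vartheta_j$.

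**Lemma 3.2.** *(1) We have $\|F^0(k)\|^2\le C(1+|k|)^{\ell+1}/|R(k)|$, where $C$ depends only on $\ell$.*

*(2) For fixed $S$, every entry of $F^0$ has modulus $\asymp(k-\alpha)^{-1/4}$ as $k\downarrow\alpha$, uniformly in $\boldsymbol\vartheta$.*

*Proof.* The matrix $\mathcal M=\mathcal M[F^0]$ changes sign across the gaps. So $R\mathcal M$ is a polynomial, and $R\mathcal M_{11}$ is monic of degree $\ell+1$. Uniqueness gives $F^0(k)=\sigma_1\overline{F^0(\bar k)}\sigma_1$. Together with $\det F^0=1$, this yields on $\Sigma$
$$|F^0_{11}|^2=|F^0_{22}|^2=\tfrac12(\mathcal M_{11}+1),\qquad|F^0_{12}|^2=|F^0_{21}|^2=\tfrac12(\mathcal M_{11}-1). \tag{3.2}$$
In particular $\mathcal M_{11}\ge1$ there. Since $R$ has opposite signs on the two sides of a gap, $R\mathcal M_{11}$ has a zero in each closed gap. These are all of its zeros, so $|R\mathcal M_{11}|\le(1+|k|)^{\ell+1}$. This proves (1) on $\Sigma$.

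Across a gap, an entry $f$ of $F^0D_\pm$ is multiplied by a constant of modulus one. Therefore
$$\log|f|^2+\log|R|-(\ell+1)\log\big|1+\sqrt{1-k^2}\big|$$
is subharmonic and bounded above in $\mathbb C\setminus\Sigma$. Since $|1+\sqrt{1-k^2}|\asymp1+|k|$, the maximum principle gives (1).

The polynomial $\det(R\mathcal M)=-R^2$ has a simple zero at $\alpha$, so $R\mathcal M$ does not vanish there. By (3.2), $\mathcal M_{11}$ dominates all entries of $\mathcal M$ on $\Sigma$. Hence $(R\mathcal M_{11})(\alpha)\ne0$. Now (3.2) and compactness of the torus of phases give (2). ∎

We allow three modifications of the data: a displaced edge $\tilde\alpha$, a factor $\Lambda>0$, and a real number $\kappa$. Let $\tilde S,\tilde G_j,\tilde R,\tilde{\boldsymbol\omega}$ belong to $\tilde\alpha$. Let $\tilde r=\Lambda r$ on the last band and $\tilde r=r$ on the others. Put
$$\tilde{\boldsymbol\Delta}=\int_{\tilde S}\log\tilde r\;\tilde{\boldsymbol\omega}\,dk+2\pi\kappa\lim_{k\downarrow\tilde\alpha}\sqrt{k-\tilde\alpha}\;\tilde{\boldsymbol\omega}(k).$$
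With $R_*=\lim_{k\downarrow\tilde\alpha}\tilde R(k)/\sqrt{k-\tilde\alpha}$, define in the upper half-plane
$$\lambda(k)=\frac{\tilde R(k)}{2\pi i}\bigg[\int_{\tilde S}\frac{\log\tilde r(k')\,dk'}{\tilde R(k')(k'-k)}+\sum_j\int_{\tilde G_j}\frac{i\tilde\Delta_j\,dk'}{\tilde R_+(k')(k'-k)}+\frac{2\pi\kappa}{R_*(\tilde\alpha-k)}\bigg], \tag{3.3}$$
and let $\lambda(\bar k)=\overline{\lambda(k)}$. The Plemelj formula and the choice of $\tilde{\boldsymbol\Delta}$ give the following.

- $\lambda=O(k^{-1})$ at infinity.
- $\lambda_++\lambda_-$ equals $\log\tilde r$ on $\tilde S$ and $0$ on $\mathbb R\setminus[-1,1]$.
- $\lambda_+-\lambda_-=i\tilde\Delta_j$ on $\tilde G_j$.
- $\lambda-\kappa(\tilde\alpha-k)^{-1/2}$ is bounded.

The outer solution is
$$Y=F^0D_\pm e^{-\lambda\sigma_3},\qquad\text{with }F^0\text{ built from }\tilde\alpha\text{ and }\boldsymbol\vartheta=\boldsymbol\Omega+\tilde{\boldsymbol\Delta}.$$
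Its jump is $\tilde rE_{12}-\tilde r^{-1}E_{21}$ on $\tilde S$, $e^{i\Omega_j\sigma_3}$ on $\tilde G_j$, and $i\sigma_2$ outside $[-1,1]$.

### 3.3 Reduction to local models

Let $\xi$ vary in a small, possibly one-sided, neighbourhood of a fixed direction $\xi^0$. Take small fixed discs $U$ centred at the endpoints of $\mathcal K$ and at $\alpha(\xi^0)$. Write $cU$ for the concentric dilation.

We require that all endpoints of $S$ and $\tilde S$ lie in the discs $\frac18U$, with $\alpha$ and $\tilde\alpha$ in the same one. We allow $\Lambda\ne1$ only when the last band lies in a single $\frac18U$.

By Proposition 3.1, in a thin fixed strip around $\mathbb R$ and outside the discs $\frac12U$,
$$\operatorname{Re}\phi\le-cT|\operatorname{Im}k|\ \text{ if }\operatorname{Re}k\in S,\qquad\operatorname{Re}\phi\ge cT\ \text{ if }\operatorname{Re}k\in\mathcal K\setminus S. \tag{3.4}$$
Let $\chi=\chi(\operatorname{Im}k)$ be a smooth cutoff supported in this strip and equal to $1$ near $\mathbb R$. Outside the discs $\frac12U$ define the lens factor
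$$L=\begin{cases}I\pm\chi E_{21},&\operatorname{Re}k\in S,\\ I\pm\frac12\chi E_{12},&\operatorname{Re}k\in\mathcal K\setminus S,\\ I,&\text{otherwise.}\end{cases}$$

Extend $f=\frac12\log r$ to the plane by $\rho(k_1+ik_2)=f(k_1)+i[f(k_1+k_2)-f(k_1)]$. This function is bounded and Lipschitz. Since $2\bar\partial\rho=(1-i)[f'(k_1)-f'(k_1+k_2)]$,
$$|\bar\partial\rho|\le C|\operatorname{Im}k|^\gamma. \tag{3.5}$$

If $U$ meets a band $[e,e']$ of $\tilde S$, let
$$\lambda_U(k)=\frac{\sqrt{(k-e)(k-e')}}\pi\int_e^{e'}\frac{\rho(k')\,dk'}{(k-k')\sqrt{(k'-e)(e'-k')}}.$$
Otherwise let $\lambda_U=0$. In the first case, $\rho(k)-\lambda_U(k)$ is given by the same formula with $\rho(k)-\rho(k')$ in place of $\rho(k')$. Hence $\rho-\lambda_U$ changes sign across the band. In both cases
$$|\rho-\lambda_U|\le C|\tilde R|\quad\text{in }U, \tag{3.6}$$
however short the band is.

In $U$ put $\theta=\phi\mp\frac i2\Omega_j$, where $G_j$ is the leftmost gap that meets $U$.

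**Definition 3.3.** A *local model* in $U$ is a pair $(\Psi,\Psi_0)$ of matrices of determinant one, analytic in $U\setminus\mathbb R$, for which the following hold with uniform constants.

- **(L1)** $\Psi_+=\Psi_-(I+1_{\mathcal K}E_{12})$. The boundary values are continuous, apart from logarithmic singularities at endpoints of $\mathcal K$.
- **(L2)** $\Psi_0$ is bounded on $U\setminus\frac12U$, and $A_0=Ye^{(\lambda_U+\theta-\phi)\sigma_3}\Psi_0^{-1}$ is analytic in $U$.
- **(L3)** $\Psi L^{-1}e^{\theta\sigma_3}\Psi_0^{-1}=I+O(T^{-1})$ on $U\setminus\frac12U$.
- **(L4)** With $d(k)$ the distance to some set of at most three real points,
$$\|\mathcal M[\Psi]-\mathcal M[\Psi_0]\|\le\frac{C}{|\operatorname{Im}k|\,(1+Td(k))}\quad\text{in }U.$$

**Proposition 3.4.** *Suppose that $\operatorname{Re}\lambda$ is uniformly bounded outside the discs $\frac12U$, and that every $U$ carries a local model. Then*
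$$q=\mathcal Q(\tilde\alpha;\boldsymbol\Omega+\tilde{\boldsymbol\Delta})+O(T^{-1}).$$
*Moreover $A_0$ and $A=A_0\Psi_0e^{(\rho-\lambda_U)\sigma_3}\Psi_0^{-1}$ are uniformly bounded in $U$, and $Z=(I+o(1))A\Psi e^{-\rho\sigma_3}$ uniformly in $\frac12U$.*

The proof is in Appendix B. It remains to construct the local models.

They will be written in a real conformal coordinate $\zeta(k)$. When $\zeta$ is decreasing, both matrices are to be conjugated by $\sigma_3$, which restores the jumps and lens factors. We suppress this conjugation.

### 3.4 Planar, modulated and unmodulated regions

Take $\tilde\alpha=\alpha$, $\Lambda=1$ and $\kappa=0$. Three elementary models suffice.

**Hard and soft edges.** Let
$$V=\tfrac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix},\qquad N_0(\zeta)=\zeta^{-\sigma_3/4}V.$$
Let $L_0=I\pm E_{21}$ for $\frac{2\pi}3<\pm\arg\zeta<\pi$, and $L_0=I$ elsewhere.

With their lenses closed, the Bessel and Airy parametrices [14, 15] have the jump $I+E_{12}$ on $(-\infty,0)$ and on $\mathbb R$, respectively. They are at most logarithmic at $0$. For $|\zeta|\ge1$ they equal
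$$N_0(\zeta)\big(I+O(|\zeta|^{-p})\big)e^{-\theta\sigma_3}L_0. \tag{3.7}$$
Here $p=\frac12$ and $\theta=-\zeta^{1/2}$ for Bessel, while $p=\frac32$ and $\theta=\frac23\zeta^{3/2}$ for Airy. The first column of the Airy matrix $\Psi_{\rm Ai}$ is $\sqrt{2\pi}(\operatorname{Ai},-i\operatorname{Ai}')^{\mathsf T}$.

Use Bessel at an endpoint of $S$ where $P\ne0$, and Airy where $P=0$. By Proposition 3.1(1), the formula for $\theta$ defines $\zeta=T^{1/p}\hat y(k)$, where $\hat y$ is conformal and $|\hat y'|\asymp1$. Let $\Psi$ be the parametrix multiplied on the left by $T^{\sigma_3/(4p)}$, and let $\Psi_0=N_0(\hat y)$.

Property (L1) is clear. The matrix $A_0$ has no jumps and at most an inverse square-root singularity, which gives (L2). Property (L3) follows from (3.7), because $e^{-\theta\sigma_3}L_0L^{-1}e^{\theta\sigma_3}=I+O(e^{-cT})$ on the annulus.

For (L4) we claim that
$$\|\mathcal M[\Psi]-\mathcal M[\Psi_0]\|\le\frac{C|\hat y|^{-1/2}}{1+T|\hat y|^{p-1}|\operatorname{Im}\hat y|}. \tag{3.8}$$
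For $|\zeta|\ge1$, use (3.7) and the inequality $\operatorname{Re}\theta\le-c|\zeta|^{p-1}|\operatorname{Im}\zeta|$ in the lens sectors. For $|\zeta|\le1$, both matrices are $O(T^{1/(2p)}|\zeta|^{-1/2})=O(|\hat y|^{-1/2})$, and the denominator is at most $2$. This proves (3.8), which implies (L4) since $p\le\frac32$.

**Empty edges.** Suppose $U$ is centred at an endpoint $e$ of $\mathcal K$ and misses $S$. By Proposition 3.1(2), $\theta\ge cT|k-e|$ on $\mathcal K\cap2U$. Take
$$\Psi_0=I,\qquad\Psi=(I+fE_{12})e^{-\theta\sigma_3},\qquad f(k)=\frac1{2\pi i}\int_{\mathcal K\cap2U}\frac{e^{-2\theta(k')}}{k'-k}\,dk'.$$
The density has integral $O(T^{-1})$. Outside $\frac14U$ it is exponentially small, as is its derivative. So $f=O(T^{-1})$ on the annulus, and $|f|\le C/(T|\operatorname{Im}k|)$ in $U$. Hence (L1)–(L4) hold.

*Proof of Theorem 1.1(3).* The directions in question form a compact set. Near each of them, within this set, only elementary models occur, and $\operatorname{Re}\lambda$ is bounded by (3.3). Apply Proposition 3.4. ∎

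### 3.5 Two tools for the transition regions

The first tool is a normal form of Chester–Friedman–Ursell type [16].

**Lemma 3.5.** *Let $p\in\{\frac12,1\}$. Let $f$ range over a bounded family of real analytic functions on a complex disc about $0$, with $f(0)\ge c>0$. On a smaller fixed disc, for all small $y_*\ge0$, there is a real increasing conformal map $\hat y$ with $\hat y(0)=0$, $|\hat y'|\asymp1$ and*
$$(\hat y-\hat y(y_*))^p\,\hat y^{-1/2}\,d\hat y=f(y)(y-y_*)^p\,y^{-1/2}\,dy.$$

*Proof.* After rescaling $y$ and $\hat y$, we may assume that $\log f$ is small in $H^\infty$ of the unit disc. Put $\hat y'=1+g$ and $\mathcal A_ag(y)=(y-a)^{-1}\int_a^yg$. The equation becomes
$$\log(1+g)+p\log(1+\mathcal A_{y_*}g)-\tfrac12\log(1+\mathcal A_0g)=\log f.$$
We have $\|\mathcal A_a\|\le1$, and an estimate on $|y|=1$ gives $\|\mathcal A_a-\mathcal A_0\|=O(a)$. The linear part $1+(p-\frac12)\mathcal A_0+O(y_*)$ therefore has an inverse of norm at most $3$. The contraction principle gives a real solution with $\|g\|\le\frac12$. Then $\operatorname{Re}\hat y'>0$, so $\hat y$ is univalent. ∎

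The second tool deals with a parameter $\tau\ge1$ inside the transition models, which may itself be large. In a rescaled variable $v$, each model will have:

- the jump $I+E_{12}$ on a half-line;
- a phase equal to $\tau$ times a fixed function satisfying the strict sign conditions;
- only elementary edges;
- an explicit outer solution $\Psi_1(v)$ from a compact family.

For $\tau\ge\tau_0$, the ordinary steepest descent construction [14, 15] gives a solution of the jump condition in the form $\mathcal R\mathcal P_1$. Away from the edges, $\mathcal P_1$ is $\Psi_1e^{-\theta\sigma_3}$ times the lens factor. Near an edge it is an elementary $\Psi$, multiplied on the left by a bounded analytic matrix.

The jumps of $\mathcal R$ are $I+O(\tau^{-1})$ on fixed circles and $I+O(e^{-c\tau(1+|v|)})$ elsewhere. Hence $\mathcal R=I+O(\tau^{-1})$ uniformly, and
$$\mathcal R=I+X/v+O(\tau^{-1}v^{-2})\quad(|v|\ge C),\qquad X=O(\tau^{-1}). \tag{3.9}$$
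Using (L4) for the elementary models near the edges, and the bound $e^{-c\tau|\operatorname{Im}v|}$ in the lenses, we get
$$\|\mathcal M[\mathcal R\mathcal P_1]-\mathcal M[\Psi_1]\|\le\frac C{|\operatorname{Im}v|\,(1+\tau d(v))}\quad(|v|\le C), \tag{3.10}$$
where $d(v)$ is the distance to the edges. Here we used that conjugation by $I+O(\tau^{-1})$ preserves such an estimate, because $\mathcal M[\Psi_1]=O(d^{-1/2})$.

Finally, let $\hat y=\epsilon v$ with $\epsilon\le1$, and suppose $\tau=t\epsilon^p$ with $p\in\{1,\frac32\}$. Then
$$\frac{\epsilon^{p-2}}{|\operatorname{Im}v|(1+\tau d(v))}=\frac1{|\operatorname{Im}\hat y|\,(\epsilon^{1-p}+t\,d(\hat y))}\le\frac1{|\operatorname{Im}\hat y|\,(1+t\,d(\hat y))}. \tag{3.11}$$
So (3.10) becomes (L4) after any conjugation that enlarges entries by at most $\epsilon^{p-2}$.

### 3.6 The transition at $\xi_{2\ell}$

We use two known facts.

First, $u$ decays superexponentially at $+\infty$, and $u=\sqrt{-s/2}\,(1+\frac18s^{-3}+O(s^{-6}))$ at $-\infty$. These expansions may be differentiated [17, 18]. Put $H=\int_s^\infty u^2=u'^2-su^2-u^4$ and $\langle s\rangle=\max(1,|s|)$. It follows that
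$$h=O(\langle s\rangle^{-1}),\qquad h'=-\beta/2,\qquad\beta,\ \beta'=O(\langle s\rangle^{-2}). \tag{3.12}$$

Second, let $K_s$ be the operator on $L^2(s,\infty)$ with the Airy kernel. Then $1-K_s$ is invertible, and $Q_s=(1-K_s)^{-1}\operatorname{Ai}$ satisfies the Tracy–Widom identities [19]
$$(Q_s,\operatorname{Ai})=H,\qquad(Q_s,\operatorname{Ai}')=\tfrac12(H^2-u^2).$$

**The model.** Let $\mathbf a=\sqrt{2\pi}(\operatorname{Ai},-i\operatorname{Ai}')^{\mathsf T}$ and $\mathbf b=\sqrt{2\pi}(i\operatorname{Ai}',\operatorname{Ai})$, so that $\mathbf a\mathbf b=\Psi_{\rm Ai}E_{12}\Psi_{\rm Ai}^{-1}$. Following the theory of integrable operators [20], put
$$\mathcal Y(y)=I-\frac1{2\pi i}\int_s^\infty\frac{[(1-K_s)^{-1}\mathbf a](y')\,\mathbf b(y')}{y'-y}\,dy'.$$
Then $\mathcal Y\mathbf a=(1-K_s)^{-1}\mathbf a$ on $(s,\infty)$, and so $\mathcal Y_+=\mathcal Y_-(I-\mathbf a\mathbf b)$ there. Hence $\mathcal Y\Psi_{\rm Ai}$ has the jump $I+E_{12}$ on $(-\infty,s)$ only. At infinity,
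$$\mathcal Y=I+\frac1y\begin{pmatrix}\frac12(H^2-u^2)&-iH\\ *&-\frac12(H^2-u^2)\end{pmatrix}+O(y^{-2}).$$
Consequently
$$\begin{aligned}y^{\sigma_3/4}(I+iHE_{21})\mathcal Y\,y^{-\sigma_3/4}&=I+\frac{H\sigma_2}{y^{1/2}}+\frac{H^2-u^2\sigma_3}{2y}+O(y^{-3/2})\\&=\Big(1+\frac{2u^2}y\Big)^{-\sigma_3/4}e^{Hy^{-1/2}\sigma_2}+O(y^{-3/2}).\end{aligned}$$

Put $y=\zeta-s_-$ and $\theta_s=\frac23\zeta^{3/2}-s_-\zeta^{1/2}$, and define
$$\Psi^{\rm P}(\zeta)=(I+iHE_{21})\mathcal Y(y)\Psi_{\rm Ai}(y),\qquad\Psi_0^{\rm P}(\zeta)=N_0(\zeta+\beta)\,e^{h(\zeta+\beta)^{-1/2}\sigma_3}.$$
The jump of $\Psi^{\rm P}$ lies on $(-\infty,s_+)$. We have $\sigma_2V=V\sigma_3$ and $\frac23y^{3/2}=\theta_s+\frac14s_-^2\zeta^{-1/2}+O(\zeta^{-3/2})$. So, for bounded $s$,
$$\Psi^{\rm P}=\Psi_0^{\rm P}\big(I+O(|\zeta|^{-3/2})\big)e^{-\theta_s\sigma_3}L_0,\qquad|\zeta|\ge C\langle s\rangle. \tag{3.13}$$

**Lemma 3.6.** *Estimate (3.13) is uniform in $s\in\mathbb R$. With $\zeta=\langle s\rangle v$ and $\tau=\langle s\rangle^{3/2}$, the pair $\langle s\rangle^{\sigma_3/4}(\Psi^{\rm P},\Psi_0^{\rm P})$ obeys the bound (3.10), where $d$ measures distance to the points $\zeta=0,\ s_+,\ -\beta$.*

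*Proof.* For bounded $s$ and $v$, both matrices $\mathcal M$ are $O(d^{-1/2})$, which is enough.

Let $|s|$ be large. For $s>0$ the phase is $\frac23\tau v^{3/2}$, with a soft edge at $0$ and an empty edge at $1$. For $s<0$ it is $\tau(\frac23v^{3/2}-v^{1/2})$, with a hard edge at $0$. In both cases its real part is negative in the lens sectors. So Section 3.5 applies with $\Psi_1=N_0(v)$.

By Liouville's theorem and (3.13) for fixed $s$,
$$\langle s\rangle^{\sigma_3/4}\Psi^{\rm P}=(I+bE_{21})\mathcal R\mathcal P_1$$
for a constant $b$. The $v^{-1/2}$ coefficient of $v^{\sigma_3/4}(I+bE_{21})\mathcal Rv^{-\sigma_3/4}$ is $X_{12}E_{12}+bE_{21}$. By (3.13) it is a multiple of $\sigma_2$. Hence $b=-X_{12}=O(\tau^{-1})$, and (3.9) gives
$$N_0^{-1}(I+bE_{21})\mathcal RN_0=I+X_1v^{-1/2}+X_2v^{-1}+O(\tau^{-1}|v|^{-3/2}).$$

By (3.12), $\beta/\langle s\rangle$ and $h/\langle s\rangle^{1/2}$ are $O(\tau^{-1})$. So $N_0(\zeta)^{-1}\Psi_0^{\rm P}$ has an expansion of the same form, with the same bound on the remainder. The coefficients agree, by (3.13) for fixed $s$. Since $\tau|v|^{3/2}=|\zeta|^{3/2}$, the first claim follows.

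For the second claim, start from (3.10). The factor $I+bE_{21}$ does not affect it. Moving the branch point of $N_0$ by $O(\tau^{-1})$ changes $\mathcal M[N_0]$ by $O(\min(d^{-1/2},\tau^{-1}d^{-3/2}))$, which is within the same bound. ∎

*Proof of Theorem 1.1(1).* Here $T\asymp t$, and only the disc at $a_\ell$ is not elementary. We first find a decreasing coordinate $\zeta=t^{2/3}\hat y(k)$ and a number $s_*$ such that $\theta=\theta_{s_*}(\zeta)$ and $\zeta(a_\ell)=(s_*)_+$.

For $\xi\ge\xi_{2\ell}$, take $\zeta=(\frac32\theta)^{2/3}$ and $s_*=\zeta(a_\ell)$.

For $\xi<\xi_{2\ell}$, put $y=a_\ell-k$. By (A.1) and (A.2), $P$ has a zero at
$$y_*=\frac{\xi_{2\ell}-\xi}{2\,\Xi_\ell'(a_\ell)}\big(1+O(|\xi-\xi_{2\ell}|)\big).$$
Thus $d\theta=tf(y)(y-y_*)y^{-1/2}dy$ with $f(0)=m+O(y_*)$. Apply Lemma 3.5 with $p=1$, and take $s_*=-2t^{2/3}\hat y(y_*)$.

In both cases $\zeta(\alpha)=0$, and
$$s_*=s\big(1+O(|\xi-\xi_{2\ell}|)\big),\qquad\zeta'(\alpha)=-(mt)^{2/3}\big(1+O(|\xi-\xi_{2\ell}|)\big). \tag{3.14}$$

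In Section 3.2 take $\Lambda=1$, the edge $\tilde\alpha_*$ defined by $\zeta(\tilde\alpha_*)=-\beta(s_*)$, and $\kappa=-h(s_*)|\zeta'(\tilde\alpha_*)|^{-1/2}$. By (3.3), $\operatorname{Re}\lambda$ is bounded outside the half discs. Let
$$(\Psi,\Psi_0)=t^{\sigma_3/6}(\Psi^{\rm P},\Psi_0^{\rm P}),\qquad\text{with parameter }s_*.$$
We check the four properties.

- (L1) holds by construction.
- The choice of $\kappa$ makes $\lambda+h(\zeta+\beta)^{-1/2}$ bounded at $\tilde\alpha_*$. So $A_0$ has no jumps and is $O(|k-\tilde\alpha_*|^{-1/2})$. This gives (L2).
- For small $\varepsilon$, the annulus lies in the range of (3.13), and $|\zeta|^{3/2}\asymp t$ there. This gives (L3).
- In the range of (3.13), (L4) follows as in (3.8). Elsewhere it follows from Lemma 3.6 and (3.11), with $\epsilon=\langle s_*\rangle t^{-2/3}$ and $p=\frac32$. Indeed, conjugation by $\epsilon^{-\sigma_3/4}$ enlarges entries by at most $\epsilon^{-1/2}$.

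Proposition 3.4 now applies. It remains to simplify the parameters. Since $|\xi-\xi_{2\ell}|\asymp|s|t^{-2/3}$, estimates (3.12) and (3.14) give
$$|h(s_*)-h(s)|+|\beta(s_*)-\beta(s)|+\big(|h(s)|+|\beta(s)|\big)|\xi-\xi_{2\ell}|=O(t^{-2/3}).$$
Hence $\tilde\alpha_*=\tilde\alpha+O(t^{-4/3})$, and the $\kappa$-term of $\tilde{\boldsymbol\Delta}$ equals $-2\pi h(s)(mt)^{-1/3}\mathbf v+O(t^{-1})$. The function $\boldsymbol\Delta(\alpha)$ is Lipschitz near $a_\ell$, as one sees by rescaling the last band to a fixed interval. The smoothness and periodicity of $\mathcal Q$ give (1.6). ∎

### 3.7 The transition at $\xi_{2\ell-1}$

*Proof of Theorem 1.1(2).* Again $T\asymp t$. By Proposition 3.1(3), only the disc $U$ at $b_\ell$ is not elementary.

Put $y=b_\ell-k$ and $y_*=b_\ell-\alpha$. Then $d\theta=\frac t2f(y)(y-y_*)^{1/2}y^{-1/2}dy$, with $f$ as in Lemma 3.5. That lemma provides $\zeta=t\hat y$ with
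$$\theta=\frac12\int_{4\nu}^\zeta\sqrt{\frac{\zeta'-4\nu}{\zeta'}}\,d\zeta'=\frac12\sqrt{\zeta(\zeta-4\nu)}-\nu\log\Phi,\qquad\Phi=\frac{\zeta-2\nu+\sqrt{\zeta(\zeta-4\nu)}}{2\nu}.$$
The endpoint is $4\nu$ because $\frac1\pi\int_{S_\ell}|d\theta|=\nu$. In particular $\nu\asymp ty_*$. At infinity, $\theta=\frac\zeta2-\nu-\nu\log(\zeta/\nu)+O(\nu^2/\zeta)$.

**The Szegő function.** Take $\tilde\alpha=\alpha$, $\kappa=0$ and $\Lambda=\Lambda(\nu)$. Stirling's formula gives $\log\Lambda=O(\nu^{-1})$ for $\nu\ge1$, and $\Lambda\asymp\nu^{-1}$ for $\nu<1$. Hence $|\log\Lambda|\le C\log(1/y_*)$.

The function $\operatorname{Re}\lambda$ is the bounded harmonic function in $\mathbb C\setminus\Sigma$ with boundary values $\frac12\log\tilde r$ on $S$ and $0$ elsewhere. Let $\mathcal G$ be the Green function of $\mathbb C\setminus\{k\in\mathbb R:|k|\ge1\}$. Outside $\frac12U$, the harmonic measure of $S_\ell$ is at most
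$$\frac{\mathcal G(k,b_\ell)}{\min_{S_\ell}\mathcal G(\cdot,b_\ell)}\le\frac C{\log(1/y_*)}.$$
So $\operatorname{Re}\lambda$ is uniformly bounded there.

**The model.** Choose the integer $n\ge0$ with $\delta=n-\nu\in[-\frac12,\frac12)$. Let $\mathcal L_n$ be the Fokas–Its–Kitaev matrix [21] for the weight $e^{-\zeta}$ on $(0,\infty)$. It has jump $I+e^{-\zeta}E_{12}$, and $\mathcal L_n\zeta^{-n\sigma_3}\to I$. The monic Laguerre polynomials have squared norms $(n!)^2$. So the off-diagonal $\zeta^{-1}$ coefficients of $\mathcal L_n\zeta^{-n\sigma_3}$ are $i(n!)^2/2\pi$ and $-2\pi i/((n-1)!)^2$, the latter being $0$ for $n=0$. Put
$$\Psi^{\rm L}=(e/\nu)^{\nu\sigma_3}\mathcal L_n\,e^{-\zeta\sigma_3/2},\qquad\Psi_0^{\rm L}=(\Lambda^{1/2}\nu^\delta)^{\sigma_3}\,\Psi_1\,\Lambda^{-\sigma_3/2},$$
where $\Psi_1=V^{-1}(1-4\nu/\zeta)^{-\sigma_3/4}V\,\Phi^{\delta\sigma_3}$.

Both $\Psi^{\rm L}e^{\theta\sigma_3}$ and $\Psi_0^{\rm L}$ have the form $(I+B/\zeta+O(\zeta^{-2}))\zeta^{\delta\sigma_3}$, with these off-diagonal coefficients:
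$$\begin{array}{c|cc}&B_{12}&B_{21}\\\hline\Psi^{\rm L}e^{\theta\sigma_3}&\dfrac{i(n!)^2}{2\pi}\Big(\dfrac e\nu\Big)^{2\nu}&-\dfrac{2\pi i}{((n-1)!)^2}\Big(\dfrac\nu e\Big)^{2\nu}\\[2mm]\Psi_0^{\rm L}&i\Lambda\nu^{1+2\delta}&-i\Lambda^{-1}\nu^{1-2\delta}\end{array}$$
If $\delta\le0$, then $\lfloor\nu\rfloor=n$, and the two values of $B_{12}$ agree by (1.5). If $\delta>0$, then $\lfloor\nu\rfloor=n-1$, and the two values of $B_{21}$ agree. This is the reason for the choice of $\Lambda$.

Let $\tau=\max(1,\nu)$, $\zeta=\tau v$ and $(\hat\Psi,\hat\Psi_0)=\tau^{-\delta\sigma_3}(\Psi^{\rm L},\Psi_0^{\rm L})$. We claim that, uniformly in $\nu>0$, this pair obeys the bound (3.10), and that for $|v|\ge C$
$$\hat\Psi e^{\theta\sigma_3}\hat\Psi_0^{-1}=I+\frac Xv+O\Big(\frac1{\tau v^2}\Big),\quad X=O(\tau^{-1}),\qquad\hat\Psi_0=\big(I+O(v^{-1})\big)v^{\delta\sigma_3}. \tag{3.15}$$

For $0<\nu\le\nu_0$, the quantities $n$, $(e/\nu)^{\pm\nu}$ and $\Lambda^{\pm1}\nu^{1\pm2\delta}$ are bounded. So (3.15) follows from the explicit formulas. For bounded $\zeta$, $\mathcal M[\hat\Psi]$ is at most logarithmic and $\mathcal M[\hat\Psi_0]=O(|\zeta(\zeta-4\nu)|^{-1/2})$. Both are $O(1/|\operatorname{Im}v|)$, as required.

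For $\nu\ge\nu_0$, the phase is $\nu$ times a fixed function of $v$. Its real part is negative next to $(0,4)$ and positive on $(4,\infty)$. There is a hard edge at $0$ and a soft edge at $4$. Section 3.5 and Liouville's theorem give $\hat\Psi=\mathcal R\mathcal P_1$. Since $\hat\Psi_0=\Lambda^{\sigma_3/2}\Psi_1\Lambda^{-\sigma_3/2}$ and $\Lambda=1+O(\tau^{-1})$, the claim follows from (3.9) and (3.10).

**Verification.** Put $\epsilon=\tau/t$, which is small, and $(\Psi,\Psi_0)=\epsilon^{\delta\sigma_3}(\hat\Psi,\hat\Psi_0)$. Note that $\hat y=\epsilon v$.

Conjugation by $\epsilon^{\delta\sigma_3}$ enlarges only one entry, by the factor $\epsilon^{-2|\delta|}\le\epsilon^{-1}$. It is the $(1,2)$ entry if $\delta<0$ and the $(2,1)$ entry if $\delta>0$. By the table, that entry of $X$ is zero. So for $|v|\ge C$,
$$\Psi e^{\theta\sigma_3}\Psi_0^{-1}-I=O\Big(\frac1{\tau|v|}+\frac1{\epsilon\tau|v|^2}\Big)=O\Big(\frac1{t|\hat y|^2}\Big).$$
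This proves (L3), since the effect of $L$ on the annulus is exponentially small.

By (3.15), $\mathcal M[\hat\Psi]-\mathcal M[\hat\Psi_0]=[X,\sigma_3]/v+O(\tau^{-1}v^{-2})$. The same conjugation gives $\mathcal M[\Psi]-\mathcal M[\Psi_0]=O(t^{-1}|\hat y|^{-2})$. This is (L4) for $|v|\ge C$, where $t|\hat y|\ge1$. For $|v|\le C$, (L4) follows from (3.10) and (3.11) with $p=1$.

Property (L1) is clear. The last formula of (3.15) and $2|\delta|\le1$ show that $\Psi_0$ is bounded on the annulus. Because $\delta+\nu$ is an integer, $\Psi_0e^{-\theta\sigma_3}$ jumps only on the band. Its jump there is $\Lambda E_{12}-\Lambda^{-1}E_{21}$, as for $Ye^{(\lambda_U-\phi)\sigma_3}$. Both have at most fourth-root singularities, so (L2) holds.

Proposition 3.4 now gives (1.7). ∎

## 4. Sharpness: proof of Theorem 1.2

### 4.1 The leading edge

Write $\eta_1=e^{i\psi_1}$, and consider the curves
$$x=\xi_1t-\frac{\varsigma\log t}{2\sin\psi_1},\qquad\varsigma\in\{0,1\}.$$
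By Laplace's method,
$$\mathfrak m:=\frac1{4\pi\sin\psi_1}\int w\,d\psi\sim\frac{r(b_1)\,t^{\varsigma-1}}{16\pi\sin^3\psi_1},$$
and the normalized measure $w\,d\psi$ has second moment $O(t^{-2})$ about $\psi_1$. So $K=\mathfrak m\Pi+O(\mathfrak m/t)$ in Hilbert–Schmidt norm, where $\Pi$ is the orthogonal projection onto constants. Then (2.1) gives
$$q=1+(\eta_1^2-1)\frac{\mathfrak m}{1+\mathfrak m}+O(\mathfrak m/t). \tag{4.1}$$
For $\varsigma=0$ this proves part (1).

Now let $\varsigma=1$. The function $\operatorname{Re}(\phi-\phi_0)$ is the $\mathcal G$-potential of the measure $\frac1\pi|\phi'|\,dk$ on $S$, whose mass is $\nu$. Evaluating it at $b_1$ gives
$$\tfrac12\log t=\nu\big(\log(1/y_*)+O(1)\big),\qquad y_*\asymp\nu/t\to0.$$
Hence $\nu\to\frac12$ and $\Lambda(\nu)\to e/\pi\ne1$.

Apply (1.7) to the density $r/\Lambda(\nu)$. It shows that the gas with this density equals $q_W+O(t^{-1})$. So $q_W$ satisfies (4.1) with $\mathfrak m/\Lambda$ in place of $\mathfrak m$. Since $\mathfrak m$ has a positive limit, $q-q_W$ has a nonzero limit on this curve. This proves the second claim of part (2).

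### 4.2 The rays $\xi=\xi_{2\ell}$

Here $s=0$ and $h(0)>0$, and (1.6) gives
$$q-q_W=-2\pi h(0)(mt)^{-1/3}\,\mathbf v\cdot\nabla_{\boldsymbol\vartheta}\mathcal Q+O(t^{-2/3}).$$
By periodicity, it suffices to show that $\mathbf v\cdot\nabla_{\boldsymbol\vartheta}\mathcal Q$ never vanishes.

Take $\tilde\alpha=a_\ell$, $\Lambda=1$ and any real vector $\boldsymbol\Omega$ in Section 3.2. The jumps of $Y$ do not depend on $\kappa$. So
$$\partial_\kappa Y\,Y^{-1}=\partial_\kappa F^0\,(F^0)^{-1}-\partial_\kappa\lambda\;\mathcal M[Y]$$
is rational and vanishes at infinity. Its only singularity is a simple pole at $a_\ell$, which comes from the second term.

The $(2,1)$ entry of the residue is nonzero, because $|\mathcal M[Y]_{21}|=2|F^0_{21}F^0_{22}|\asymp(k-a_\ell)^{-1/2}$ by Lemma 3.2(2). Expansion at infinity shows that this entry equals $\pi\,\mathbf v\cdot\nabla_{\boldsymbol\vartheta}\mathcal Q$. This completes part (2).

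### 4.3 Densities of class $C^1$

Fix $\xi\in(\xi_{2\ell},\xi_{2\ell-1})$ and a smooth positive $r$. The disc at $\alpha$ carries the Airy model. Let $y=k-\alpha\in[t^{-1/2},t^{-1/4}]$.

By (3.6), $A\Psi_0=A_0(\alpha)\Psi_0+O(y^{1/4})$. By Lemma 3.2(2), all entries of this matrix have modulus $\asymp y^{-1/4}$, so $|A_0(\alpha)_{21}|\asymp1$. Proposition 3.4 and (3.7) give
$$\sqrt r\,Z_{21}=A_0(\alpha)_{21}\sqrt{2\pi}\,T^{1/6}\operatorname{Ai}(\zeta)+o(y^{-1/4}).$$
Therefore, uniformly in this range,
$$rZ_{21}^2=c_t\,y^{-1/2}\big(1+\sin2|\theta|+o(1)\big),\qquad|c_t|\asymp1, \tag{4.2}$$
where $|\theta|\asymp ty^{3/2}$ and $|\theta'|\asymp ty^{1/2}$.

Fix a nonzero smooth function $\chi_0\ge0$ supported in $(\frac14,\frac12)$, and a number $\varepsilon_1>0$. Define
$$r_1=r(1+g),\qquad g=\varepsilon_1\,\chi_0\Big(-\frac{\log y}{\log t}\Big)\frac{\sin2|\theta|}{t\sqrt y},$$
with $g=0$ for $y\le0$. Then $\|g\|_{C^1}\le C\varepsilon_1$ and $\|g\|_\infty\to0$.

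Let $\mu_1,q_1$ correspond to $r_1$ in (2.1). The symmetry of $K$ gives
$$q_1-q=\frac i{2\pi}\int g\mu\mu_1\,w\,d\psi,\qquad(1+K)(\mu_1-\mu)=-K(g\mu_1).$$
Since $K\ge0$, we get $\|\mu_1-\mu\|\le\|g\mu_1\|$, and hence $\|\mu_1-\mu\|\le2\|g\mu\|$ for large $t$. By (4.2), $\|g\mu\|^2=O(t^{-7/4})$. Thus
$$q_1-q=\frac1{\pi i}\int g\,rZ_{21}^2\,dk+O(t^{-7/4})=\frac{\varepsilon_1c_t}{2\pi i}\,\frac{\log t}t\Big(\int\chi_0+o(1)\Big).$$
The main term comes from the mean value of $\sin^22|\theta|$. The oscillatory terms are removed by integration by parts.

The same integration by parts shows that $\int\log(1+g)\,\boldsymbol\omega\,dk=O(t^{-1})$. So $q_W$ changes by only $O(t^{-1})$. Since Theorem 1.1 holds for $r$, the density $r_1$ satisfies $t|q-q_W|\ge c\,\varepsilon_1\log t$ at this value of $t$, provided $t$ is large.

For an integer $j$, consider the positive $r\in C^1(\mathcal K)$ such that $t|q-q_W|>j$ for some $t>j$. This set is open, by (1.4) and (2.1). It is dense, because smooth functions are dense and $\varepsilon_1$ is arbitrary. Baire's theorem proves part (3). ∎

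## Appendix A. Proof of Proposition 3.1

The argument is a zero count in the manner of [22] and [1]. The polynomial $P_1$ has exactly one zero $k_j^{(1)}$ in each gap, so $P_1/R>0$ on $\Sigma$. Let $\phi^{(1)}$ be the phase for $P=P_1$. By the minimum principle, $\operatorname{Re}\phi^{(1)}>0$ off $\Sigma$. This settles the case $t=0$, and by homogeneity we take $t=1$.

**Modulated regions.** If $\xi=\Xi_\ell(\alpha)$, then $P$ vanishes at $\alpha$ and in each gap. So
$$P=-4(k-\alpha)\prod_{j=0}^\ell(k-k_j),\qquad k_j\in G_j. \tag{A.1}$$
This gives (1) and $m>0$. On $G_\ell$, the function $\operatorname{Re}\phi$ vanishes at both ends, has one critical point, and behaves like a positive multiple of $(\alpha-k)^{3/2}$ near $\alpha$. Hence it is positive.

Along $\xi=\Xi_\ell(\alpha)$, the function
$$R\,\partial_\alpha(P/R)=\partial_\alpha P+\frac P{2(k-\alpha)}$$
is a polynomial satisfying the gap conditions, and $\partial_\alpha(P/R)\to\Xi_\ell'$ at infinity. So it equals $\Xi_\ell'P_1$. Evaluating at $k=\alpha$ gives
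$$\Xi_\ell'(\alpha)=2\prod_{j=0}^\ell\frac{\alpha-k_j}{\alpha-k_j^{(1)}}>0. \tag{A.2}$$

**Unmodulated regions.** Let $\alpha=a_\ell$, and let a star refer to $\xi=\xi_{2\ell}$. Then $-P/R=-P^*/R+(\xi_{2\ell}-\xi)P_1/R$, which gives (1). On $G_\ell$,
$$\operatorname{Re}\phi=(\xi-\Upsilon_\ell)\operatorname{Re}\phi^{(1)},\qquad\Upsilon_\ell=\xi_{2\ell}-\frac{\operatorname{Re}\phi^*}{\operatorname{Re}\phi^{(1)}}<\xi_{2\ell}=\Upsilon_\ell(a_\ell-0).$$
For $\ell=0$ the first identity holds with $\Upsilon_0=2k$.

For any real $\xi$, the polynomial $P$ has at most two zeros in $G_\ell$. By Rolle's theorem, $\operatorname{Re}\phi$ has at most one zero there, counted with multiplicity. So $\Upsilon_\ell'$ never vanishes, and it must be positive. Part (2) and the ordering of the $\xi_j$ will follow once we know that $\xi_{2\ell-1}=\Upsilon_{\ell-1}(b_\ell)$.

**Birth of a band.** Let $\alpha\uparrow b_\ell$ in (A.1), along a sequence on which the $k_j$ converge. Then $P/R$ tends to $-4\prod_j(k-k_j)/R_{\ell-1}$, where $R_{\ell-1}$ belongs to the first $\ell-1$ full bands.

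By dominated convergence, the limit has zero integral over $G_0,\dots,G_{\ell-1}$ and over $(-1,b_\ell)$. So it is the differential of genus $\ell-1$ for $\xi=\xi_{2\ell-1}$, and its phase satisfies $\operatorname{Re}\phi(b_\ell)=0$. Hence $\xi_{2\ell-1}=\Upsilon_{\ell-1}(b_\ell)$, and the limit does not depend on the sequence. Each of these $\ell+1$ open intervals contains one of the $\ell+1$ limiting zeros. This proves (3). ∎

## Appendix B. Error estimate: proof of Proposition 3.4

**The prefactor.** By Lemma 3.2(1) and the hypothesis on $\lambda$, the matrix $Y$ is uniformly bounded outside the half discs and away from $\pm1$. By (L2) and the maximum principle, $A_0$ is bounded in $U$. Next,
$$A=Ye^{(\rho+\theta-\phi)\sigma_3}\Psi_0^{-1}=\big(\cosh(\rho-\lambda_U)+\sinh(\rho-\lambda_U)\,\mathcal M[Y]\big)A_0.$$
Lemma 3.2(1) gives $\mathcal M[Y]=O(1/|\tilde R|)$ in $U$. So $A$ is bounded, by (3.6), and so is $A^{-1}$. Both $\rho-\lambda_U$ and $\mathcal M[Y]$ change sign across the band. Hence $A$ is continuous across $\mathbb R$ away from the branch points.

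**The approximate solution.** Define
$$\mathcal P^{\rm out}=Ye^{(\rho-\phi)\sigma_3}Le^{-\rho\sigma_3}\ \text{ outside the discs }\tfrac12U,\qquad\mathcal P^{\rm in}=A\Psi e^{-\rho\sigma_3}\ \text{ in }U.$$
Both have exactly the jumps (2.2). On $S$ this uses $(I+E_{21})\,i\sigma_2\,(I+E_{21})=I+E_{12}$. On the annuli, (L3) gives
$$\mathcal P^{\rm in}(\mathcal P^{\rm out})^{-1}=A\,\Psi L^{-1}e^{\theta\sigma_3}\Psi_0^{-1}A^{-1}=I+O(T^{-1}).$$
Let $\chi_1$ be a smooth cutoff supported in the discs and equal to $1$ near the closed half discs. Then $\mathcal P=\chi_1\mathcal P^{\rm in}+(1-\chi_1)\mathcal P^{\rm out}$ is invertible and has the jumps (2.2).

Put $W=\bar\partial\mathcal P\,\mathcal P^{-1}$, which is supported in a fixed compact set. Since $\bar\partial A=\bar\partial\rho\;A\,\mathcal M[\Psi_0]$,
$$\bar\partial\mathcal P^{\rm in}(\mathcal P^{\rm in})^{-1}=\bar\partial\rho\;A\big(\mathcal M[\Psi_0]-\mathcal M[\Psi]\big)A^{-1}.$$
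By (3.4) and (3.5), the corresponding expression for $\mathcal P^{\rm out}$ is $O(|\operatorname{Im}k|^\gamma e^{-cT|\operatorname{Im}k|})$. The term containing $\bar\partial\chi_1$ is $O(T^{-1})$. With (L4) we obtain
$$\|W(k)\|\le C\sum_e\frac{|\operatorname{Im}k|^{\gamma-1}}{1+T|k-e|},$$
where $e$ runs over a bounded number of real points. It follows that
$$\iint\|W\|\le\frac CT,\qquad\sup_{k'}\iint\frac{\|W(k)\|}{|k-k'|}\,d^2k\le CT^{-\gamma/2}. \tag{B.1}$$

The first bound holds because $|\operatorname{Im}k|^{\gamma-1}|k-e|^{-1}$ is locally integrable. For the second, use
$$\frac1{(1+T|k-e|)\,|k-k'|}\le T^{-\gamma/2}\big(|k-e|^{-1-\gamma/2}+|k-k'|^{-1-\gamma/2}\big).$$
Integration in $\operatorname{Re}k$ leaves integrals $\int|k_2|^{\gamma-1}|k_2-k_2'|^{-\gamma/2}dk_2$ over a bounded interval. These are bounded uniformly in $k_2'$.

**Conclusion.** The matrix $\mathcal E=Z\mathcal P^{-1}$ has no jumps, tends to $I$, and satisfies $\bar\partial\mathcal E=-\mathcal EW$ off $\mathbb R$. Near $\pm1$ it is analytic and $O(|k\mp1|^{-1/2})$, so these singularities are removable. At the finitely many other exceptional points it grows at most like a power of a logarithm. So the equation holds in the sense of distributions on $\mathbb C$, and
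$$\mathcal E(k')=I-\frac1\pi\iint\frac{\mathcal E(k)W(k)}{k'-k}\,d^2k.$$
For fixed $(x,t)$, the matrix $W$ has at most inverse square-root singularities. Hence $\mathcal EW\in L^3$ and $\mathcal E$ is bounded. Now (B.1) gives $\mathcal E=I+O(T^{-\gamma/2})$ uniformly, and the coefficient of $k^{-1}$ in $\mathcal E$ at infinity is $O(T^{-1})$.

For large $k$,
$$\mathcal E=F\,\big[D_\pm e^{(\phi-\phi_0+\lambda)\sigma_3}D_\pm^{-1}\big]\,(F^0)^{-1}.$$
The bracket is diagonal and equals $I+O(k^{-1})$. Therefore
$$q-\mathcal Q(\tilde\alpha;\boldsymbol\Omega+\tilde{\boldsymbol\Delta})=\lim_{k\to\infty}2k\,\mathcal E_{21}=O(T^{-1}).\qquad∎$$
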